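\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\bar{\mathbb{Q}}}
\newcommand{\calO}{\mathcal O}
\newcommand{\calP}{\mathcal P}
\newcommand{\calR}{\mathcal R}
\newcommand{\calW}{\mathcal W}
\newcommand{\Gal}{\operatorname{Gal}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\title[Dynatomic Galois groups in every degree]{A finiteness theorem for dynatomic Galois groups in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d\ge2$ and $n\ge 9d^2\log(2d)$. We show that the space of monic centered polynomials of degree $d$ has a proper closed subvariety $Z$ with the following property. Over any ring of $S$-integers, all but finitely many $f\notin Z$ have an irreducible $n^{\text{th}}$ dynatomic polynomial, whose Galois group contains the commutator subgroup of the generic wreath product. This follows from a height inequality valid for rational coefficients. For larger $n$ we also obtain finiteness uniformly over all number fields and all sets $S$ of bounded size.
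\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a polynomial of degree $d\ge2$ over a number field $K$, and write $f^n$ for its $n^{\text{th}}$ iterate. The points of period $n$ under $f$ are roots of the \emph{dynatomic polynomial}
\[\Phi_{n,f}(x)=\prod_{j\mid n}\left(f^j(x)-x\right)^{\mu(n/j)}.\]
Morton and Silverman \cite{MS} conjectured that there are no $K$-rational points of period $n$ once $n$ is large in terms of $d$ and $[K:\Q]$. Poonen \cite{Poonen} studied the sharp form of this conjecture for $d=2$ and $K=\Q$. Zhang \cite{Zhang} has recently proved uniform boundedness over each number field for the family $x^d+c$ with $d\ge4$, but the conjecture is open for the full family of polynomials of any degree.

A rational periodic point is only one of the ways in which the Galois group of $\Phi_{n,f}$ can be small. The following broader problem was posed for quadratic polynomials by Krumm \cite{Krumm4}.

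\begin{prob}\label{problem}
Given $d$ and $n$, describe how the Galois group and the factorization of $\Phi_{n,f}$ vary as $f$ runs through the polynomials of degree $d$.
\end{prob}

For $d=2$ and $K=\Q$, the problem was solved by Morton \cite{Morton3} for $n=3$ and by Krumm \cite{Krumm4} for $n=4$. Krumm \cite{KrummFinite} then showed, by computing genera and applying Faltings's theorem, that for $n\in\{5,6,7,9\}$ only finitely many $x^2+c$ fail to have the generic group. Panraksa \cite{Panraksa} determined the least degree of a point of period five. All of this work reduces to questions about curves, as do the general finiteness results for Hilbert's irreducibility theorem in \cite{Muller,KN}. For $d\ge3$ there are $d-1\ge2$ parameters. Hilbert's theorem then places the bad parameters in a thin set, but a thin set may be Zariski dense, and we know of no earlier result excluding this. Our aim is to exclude it for integral parameters, in every degree and every large period.

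We need some notation. Let $\calP=\A^{d-1}$ be the space of polynomials
\[f(x)=x^d+a_2x^{d-2}+\cdots+a_d,\]
and write $\deg\Phi_{n,f}=nr$. If $\Phi_{n,f}$ is separable, its roots form $r$ cycles of length $n$. Its Galois group then lies in the centralizer $\calW\cong(\Z/n\Z)\wr S_r$ of $f$ on the roots. The commutator subgroup $\calW'$ consists of the elements that permute the cycles evenly and whose rotations sum to zero. It is transitive on the roots, and it has index $2n$ in a group of order $n^r\,r!$.

We call $f$ \emph{exceptional} over a field if $\Phi_{n,f}$ is inseparable or its Galois group over that field does not contain $\calW'$. Thus a reducible $\Phi_{n,f}$ makes $f$ exceptional. An irreducible subvariety $Y\subseteq\calP_{\Qbar}$ is called exceptional if its generic polynomial is exceptional over $\Qbar(Y)$. Throughout, $S$ is a finite set of places containing the archimedean ones, and $\calO_S$ is the ring of $S$-integers.

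\begin{thm}\label{main}
Let $d\ge2$ and $n\ge 9d^2\log(2d)$. There is a proper closed subvariety $Z\subset\calP_{\Qbar}$, depending only on $d$ and $n$, such that the following hold:
\begin{enumerate}
\item For every number field $K$ and every $S$, only finitely many $f\in\calP(\calO_S)$ outside $Z$ are exceptional over $K$.
\item Every irreducible component of $Z$ is exceptional and has positive dimension.
\end{enumerate}
\end{thm}

Up to a finite set, then, a small Galois group always has a geometric cause. The set $Z$ is nonempty when $d\ge3$; see Remark \ref{line}.

Theorem \ref{main} follows from an inequality for polynomials with arbitrary coefficients in $K$. For a place $w$ of $K$ put $n_w=[K_w:\Q_w]/[K:\Q]$, and let $|\cdot|_w$ extend a standard absolute value of $\Q$. Define
\[\|f\|_w=\max\{1,|a_2|_w^{1/2},\dots,|a_d|_w^{1/d}\},\qquad h_S(f)=\sum_{w\in S}n_w\log\|f\|_w,\]
and let $h(f)$ be the same sum taken over all places. For an integer $s\ge2$, consider the condition
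\begin{equation}\label{hyp}
n\ge 3d^2\log(2d^3s).
\end{equation}

\begin{thm}\label{inequality}
Assume \eqref{hyp}, and let $Y\subseteq\calP_{\Qbar}$ be a closed irreducible subvariety of positive dimension that is not exceptional. There is a proper closed subset $Z_Y\subset Y$ with the following property. For every $K$ and $S$ there is a constant $C$ such that every exceptional $f\in\calP(K)$ lying in $Y\setminus Z_Y$ satisfies
\[h_S(f)\le\frac3s\,h(f)+C.\]
\end{thm}

The factor $3/s$ may be taken to decay exponentially in $n$. The next theorem allows the number field and the bad primes to vary.

\begin{thm}\label{uniform}
Assume \eqref{hyp}. There is a proper closed subvariety $Z'\subset\calP$ such that, as $(K,S)$ ranges over all pairs with $\#S\le s$, only finitely many polynomials in total lie in $\calP(\calO_S)\setminus Z'$ and are exceptional over $K$.
\end{thm}

In \cite{Krumm4} the Galois groups for $n=4$ are used to show that a quadratic polynomial has no $p$-adic point of period four for over $39\%$ of primes $p$. We obtain a statement of the same kind in every degree.

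\begin{cor}\label{density}
Let $n\ge9d^2\log(2d)$. There is a nonzero polynomial $Q$ in $d$ variables such that every monic $f\in\Z[x]$ of degree $d$ whose coefficients are not a zero of $Q$ has the following properties:
\begin{enumerate}
\item $\Phi_{n,f}$ is irreducible and its Galois group contains $\calW'$.
\item The primes $p$ for which $f$ has no point of period $n$ in $\Q_p$ have density at least $1-1/n$.
\end{enumerate}
In particular, these properties fail for only $O(B^{d-1})$ such polynomials with coefficients bounded by $B$.
\end{cor}

The general bound of Cohen \cite{Cohen} gives $O(B^{d-1/2}\log B)$ here.

These results fall short of a full solution of Problem \ref{problem}, and they do not prove a new case of the Morton--Silverman conjecture. They do not cover all rational parameters, do not distinguish the groups between $\calW'$ and $\calW$, and do not list the components of $Z$. The finite set in Theorem \ref{main} is not effectively bounded.

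The Diophantine framework is due to others. Constructing spaces of functions with high vanishing at infinity and applying the Subspace Theorem is the method of Corvaja and Zannier \cite{CZ}, developed further in \cite{Levin,Autissier,RV}. Theorem \ref{uniform} uses Runge's method, for which see \cite{LevinRunge,LeFourn}. Dividing the periodic points at a bad place into two clusters is also a standard device; compare \cite{Benedetto}. Our contribution is the construction of the functions on the covers of $\calP$ attached to subgroups of $\calW$. We approximate the indicator of a cluster pattern by regular functions, at a cost asymptotically independent of $n$. We then show that every subgroup not containing $\calW'$ has only small orbits on such patterns. No control of the intersections of boundary divisors is needed.

In \S\ref{background} we recall facts about dynatomic polynomials and their specializations. The auxiliary functions are constructed in \S\ref{tools}, and the results above are proved in \S\ref{proofs}. The group-theoretic estimate used in the construction is proved last, in \S\ref{groups}.

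\section{Dynatomic polynomials}\label{background}

In characteristic zero, $\Phi_{n,f}$ is a divisor of $f^n(x)-x$ and its formation commutes with specialization. If it is separable, all of its roots have exact period $n$. See \cite{MP} for these facts. For $n\ge4$ we have
\begin{equation}\label{rbound}
nr\ge d^n-2d^{n/2}\ge d^n/2.
\end{equation}

The dynatomic polynomial of $x^d+c$ has Galois group $\calW$ over $\mathbb C(c)$. This is due to Bousch \cite{Bousch} for $d=2$ and to Lau--Schleicher \cite{LS} and Morton \cite{MortonGalois} in general. By specialization, the generic polynomial of $\calP$ also has group $\calW$. In particular $\calP$ is not exceptional.

We fix the following notation until the end of \S\ref{tools}. Let $k\subset\Qbar$ be a number field and let $Y\subseteq\calP_k$ be an integral closed subscheme of dimension $D\ge1$. Let $F$ be its generic polynomial, and assume that $F$ is not exceptional over $k(Y)$. Let $\Omega$ be the set of roots of $\Phi_{n,F}$, and let $\alpha_1,\dots,\alpha_d$ be the roots of $F$, listed with multiplicity. Put
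\[N=k(Y)(\Omega),\quad E=k(Y)(\alpha_1,\dots,\alpha_d),\quad L=NE,\quad G=\Gal(N/k(Y)).\]
Then $\calW'\subseteq G\subseteq\calW$ and $[E:k(Y)]\le d!$. Let $\calO_L$ be the integral closure of $k[Y]$ in $L$. A \emph{point} will mean a $k$-algebra homomorphism $P:\calO_L\to\Qbar$, written $\varphi\mapsto\varphi(P)$. It lies over a polynomial $f\in Y(\Qbar)$.

\begin{lem}\label{specialization}
Let $K\supseteq k$ be a number field. Let $f\in Y(K)$ be a normal point of $Y$ with $\Phi_{n,f}$ separable, and let $P$ lie over $f$. If $f$ is exceptional over $K$, there is a subgroup $H\subseteq G$, not containing $\calW'$, such that $\varphi(P)\in K$ for all $\varphi\in\calO_L\cap N^H$.
\end{lem}
\begin{proof}
The map $P$ is a bijection from $\Omega$ to the roots of $\Phi_{n,f}$. By normality, $G$ acts transitively on the homomorphisms $\calO_L\cap N\to\Qbar$ over $f$. So for each $\tau\in\Gal(\Qbar/K)$ there is $g\in G$ with $\tau\circ P=P\circ g$ on $\calO_L\cap N$, and $g$ is determined by the action of $\tau$ on the roots. These elements $g$ form a subgroup $H$, which the bijection identifies with the Galois group of $\Phi_{n,f}$. If $\varphi$ is fixed by $H$, then $\varphi(P)$ is fixed by every $\tau$.
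\end{proof}

\begin{rem}\label{line}
Let $d\ge3$ and let $n$ be as in Theorem \ref{main}. Then every $f=x^d+ax$ is exceptional, so $Z$ contains this line. Indeed, $f$ commutes with multiplication by a $(d-1)^{\text{st}}$ root of unity $\zeta\ne1$. Suppose that $f$ is not exceptional, and let $x$ be a root of $\Phi_{n,f}$. The stabilizer of $x$ in $\calW'$ is transitive on the $n(r-1)>d$ roots outside the cycle of $x$, and it preserves $x^{d-1}$. Hence $\zeta x$ lies in the cycle of $x$, and so $f^j(x)=\zeta^{\pm1}x$ for some $1\le j\le n/2$. These equations have at most $4d^{n/2}<nr$ solutions, a contradiction.
\end{rem}

\section{Auxiliary functions}\label{tools}

Assume \eqref{hyp}, and set $\theta=2n(1-1/d)^n$. Since $ne^{-n/(2d)}\le d$, we have
\begin{equation}\label{theta}
\theta\le 2d\,e^{-n/(2d)}\le2(2d^3s)^{-d}\le 1/512.
\end{equation}
By \eqref{rbound}, $\theta r\ge(d-1)^n\ge1$. In particular $r\ge512$.

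In this section $|\cdot|$ is any absolute value on $\Qbar$ extending a standard one on $\Q$. We let $P$ be a point, $f$ the polynomial below it, and $R=\|f\|$. Constants implied by $\ll$ and $O$ may depend on all fixed data, but \emph{never on $P$ or on the absolute value}.

\subsection{Functions of bounded growth}

Consider the graded ring
\[\calR=k[t,a_2t^2,\dots,a_dt^d]\subset k[Y][t].\]
For a field $M$ between $k(Y)$ and $L$, let $M_m$ be the set of $\varphi\in M$ such that $\varphi t^m$ is integral over $\calR$. These $k$-vector spaces increase with $m$, and their union is $\calO_L\cap M$. We have $M_m=L_m\cap M$ and $L_mL_{m'}\subseteq L_{m+m'}$, and $L_m$ is stable under $\Gal(L/k(Y))$.

\begin{lem}\label{growth}
The following hold:
\begin{enumerate}
\item There is $\gamma>0$, independent of $M$, such that
\[\dim_kM_m\sim[M:k(Y)]\,\gamma\,m^D\qquad(m\to\infty).\]
\item For fixed $\varphi\in L_m$ we have $|\varphi(P)|\ll R^m$. The implied constant can be taken to be $1$ for all absolute values above all but finitely many primes.
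\item The $\alpha_i$ and the elements of $\Omega$ belong to $L_1$.
\end{enumerate}
\end{lem}
\begin{proof}
The ring $\calR$ has Krull dimension $D+1$, so $\dim\calR_m$ is eventually a quasi-polynomial of degree $D$. It is nondecreasing because $t\in\calR_1$. Hence $\dim\calR_m\sim\gamma m^D$ for some $\gamma>0$. The integral closure of $\calR$ in $M(t)$ is $\bigoplus_m M_mt^m$. This is a finite torsion-free graded $\calR$-module of rank $[M:k(Y)]$, so it lies between two free graded modules of that rank. This proves (1).

Give $a_i$ weight $i$. An element of $L_m$ satisfies a monic equation whose $j^{\text{th}}$ coefficient is a polynomial in the $a_i$ of weight at most $jm$. This gives (2).

For (3), the equation $F(\alpha_i)=0$ shows that $\alpha_i\in L_1$. If $x_0,\dots,x_{n-1}$ is a cycle in $\Omega$, the equations $F(x_i)=x_{i+1}$ show that the ring $\calR[x_0t,\dots,x_{n-1}t]$ is spanned over $\calR$ by the monomials with all exponents less than $d$. So each $x_it$ is integral over $\calR$.
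\end{proof}

\subsection{Colorings}

A \emph{coloring} is a map $\chi:\Omega\to\{1,2\}$. The group $\calW$ acts on colorings by $g\chi=\chi\circ g^{-1}$. The \emph{itinerary} of $x\in\Omega$ is the word $(\chi(F^i(x)))_{i\in\Z/n\Z}$. The \emph{type} of a cycle is the itinerary of any of its points, taken up to cyclic shift. A type is \emph{aperiodic} if its $n$ shifts are distinct. We say that $\chi$ is \emph{spread} if at most $\theta r$ cycles have any one type and at least $n-1$ different aperiodic types occur. This property is invariant under $\calW$.

The following estimate is proved in \S\ref{groups}.

\begin{prop}\label{orbit}
Let $H$ be a subgroup of $G$ not containing $\calW'$, and let $\chi$ be a spread coloring. Then $\#(H\chi)\le6\theta\cdot\#(G\chi)$.
\end{prop}

We now show that a point with large $R$ determines a spread coloring. A \emph{split} is a partition of $\{1,\dots,d\}$ into two nonempty sets $C_1,C_2$. Given a split, put
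\[d_c=\#C_c,\quad \kappa=d_1d_2,\quad g_c(X)=\prod_{i\in C_c}(X-\alpha_i),\quad\Delta=\prod_{i\in C_1,\,j\in C_2}(\alpha_i-\alpha_j).\]
As $\Delta$ is the resultant of $g_1$ and $g_2$, there is a universal identity $b_1g_1+b_2g_2=\Delta$. Here $b_c$ is a homogeneous polynomial in $X,\alpha_1,\dots,\alpha_d$ of degree $\kappa-d_c$ with integer coefficients. When $\Delta\ne0$, define
\[\epsilon_1=\frac{b_2g_2}{\Delta},\qquad\epsilon_2=\frac{b_1g_1}{\Delta},\qquad q=\epsilon_1\epsilon_2=\frac{b_1b_2F}{\Delta^2}.\]
Thus $\epsilon_1+\epsilon_2=1$, and $\epsilon_c(\alpha_i)$ equals $1$ if $i\in C_c$ and $0$ otherwise.

\begin{lem}\label{coloring}
If $R$ is sufficiently large, there are a split and a spread coloring $\chi_P$ such that $|\Delta(P)|\gg R^\kappa$ and, for all $x\in\Omega$,
\[|q(x)(P)|\ll R^{-1},\qquad|\epsilon_{\chi_P(x)}(x)(P)-1|\ll R^{-1}.\]
\end{lem}
\begin{proof}
We evaluate everything at $P$. Some root $\alpha_i$ has $|\alpha_i|\ge R/d$. Since $d\alpha_i=\sum_j(\alpha_i-\alpha_j)$, two of the roots are at distance at least $R/d^2$. Join two indices when the corresponding roots are at distance less than $R/d^3$. The resulting graph is disconnected, so there is a split with $|\Delta|\ge(R/d^3)^\kappa$.

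Every root $x$ of $f^n(X)-X$ satisfies $|x|\ll R$, since otherwise its orbit would escape to infinity. The same bound holds for $f(x)$. Hence
\[|q(x)|\ll R^{2\kappa-d}\cdot R\cdot R^{-2\kappa}\le R^{-1}.\]
So one of $\epsilon_1(x),\epsilon_2(x)$ is $1+O(R^{-1})$ and the other is $O(R^{-1})$. Give $x$ the color $c$ for which $\epsilon_c(x)$ is close to $1$. This defines $\chi_P$ on $\Omega$, and it assigns an itinerary to every root of $f^n(X)-X$.

We claim that exactly $\prod_id_{w_i}$ of these roots, counted with multiplicity, have a given itinerary $w$. For the moment regard the $\alpha_i$ as indeterminates, and consider the graded algebra
\[\Q[\alpha,T][x_0,\dots,x_{n-1}]\big/\big(F(x_i)-T^{d-1}x_{i+1}:i\in\Z/n\Z\big),\]
where $F=g_1g_2$. It is free over $\Q[\alpha,T]$ on the monomials with all exponents less than $d$. The trace $\Theta(\alpha,T)$ of $\prod_i\Delta\epsilon_{w_i}(x_i)$ is homogeneous of degree $n\kappa$. At $T=0$ the algebra is a tensor product, and $\Theta(\alpha,0)=\Delta^n\prod_id_{w_i}$. The difference $\Theta(\alpha,1)-\Theta(\alpha,0)$ has degree less than $n\kappa$. Specializing and dividing by $\Delta^n$ gives
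\[\sum_{f^n(x)=x}\ \prod_i\epsilon_{w_i}(f^i(x))=\prod_id_{w_i}+O(R^{-1}).\]
The left side is the required number of roots plus $O(R^{-1})$. A nonzero integer between $-d^n$ and $d^n$ has absolute value at least $d^{-n}$ at every place, so the claim follows for large $R$.

Consequently at most $(d-1)^n\le\theta r$ cycles have any one type. Moreover, each of the aperiodic words $1^a2^{n-a}$ with $1\le a\le n-1$ is the itinerary of a root. Such a root has exact period $n$, and so comes from $\Omega$. Hence $\chi_P$ is spread.
\end{proof}

Next we approximate the indicator of a coloring. The essential point is that the coefficient of $J$ in (1) below does not depend on $n$.

\begin{lem}\label{indicator}
Fix a split with $\Delta\ne0$ and an integer $J\ge1$. There are elements $I_\chi\in\calO_L[\Delta^{-1}]$, one for each coloring $\chi$, such that the following hold:
\begin{enumerate}
\item $\Delta^{nr+2J}I_\chi\in L_{\kappa(nr+2J)}$.
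\item $gI_\chi=I_{g\chi}$ for all $g\in\Gal(L/E)$.
\item Suppose that $R$ is large and that Lemma \ref{coloring} holds at $P$ with this split. Then $I_\chi(P)=1+O(R^{-J})$ if $\chi=\chi_P$, and $I_\chi(P)=O(R^{-J})$ otherwise.
\end{enumerate}
\end{lem}
\begin{proof}
For $x\in\Omega$ and $c\in\{1,2\}$ define the formal series
\begin{align*}
\lambda_{x,c}(T)&=\tfrac12+\big(\epsilon_c(x)-\tfrac12\big)\big(1-4q(x)T\big)^{-1/2}\\
&=\epsilon_c(x)+\big(2\epsilon_c(x)-1\big)\sum_{j\ge1}\binom{2j-1}{j}q(x)^jT^j.
\end{align*}
Write $\prod_{x\in\Omega}\lambda_{x,\chi(x)}(T)=\sum_jc_jT^j$, and put $I_\chi=\sum_{j<J}c_j$.

By Lemma \ref{growth}(3), the coefficient of $T^j$ in $\lambda_{x,c}$ lies in $\Delta^{-(2j+1)}L_{\kappa(2j+1)}$. Therefore $c_j\in\Delta^{-(nr+2j)}L_{\kappa(nr+2j)}$, which gives (1). Statement (2) holds because the polynomials $\epsilon_c$ have coefficients in $E$.

In the situation of (3) we have $|c_j(P)|\le C(C/R)^j$ for a constant $C$, and all the series converge at $T=1$. Since $(2\epsilon_c-1)^2=1-4q$, the value of $\lambda_{x,c}(1)$ at $P$ is $0$ or $1$. It is within $O(R^{-1})$ of $\epsilon_c(x)(P)$, so it equals $1$ exactly when $c=\chi_P(x)$. Thus $\sum_jc_j(P)$ is $1$ if $\chi=\chi_P$ and $0$ otherwise. The terms with $j\ge J$ contribute $O(R^{-J})$.
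\end{proof}

\subsection{Functions that are small at infinity}

We can now prove the main result of this section.

\begin{prop}\label{aux}
Let $H$ be a subgroup of $G$ not containing $\calW'$, and let $M=N^H$. For every sufficiently large $m$ there is a finite collection $\mathcal V$ of subspaces of $M_m$ such that the following hold:
\begin{enumerate}
\item Each $V\in\mathcal V$ has codimension less than $\frac1s\dim M_m$.
\item For every absolute value and every point $P$ there is $V\in\mathcal V$ such that $|\varphi(P)|\ll R^{-sm}$ for all $\varphi\in V$. The implied constant may depend on $\varphi$.
\end{enumerate}
\end{prop}
\begin{proof}
We construct one subspace for each pair consisting of a split with $\Delta\ne0$ and a spread coloring $\chi$. Such pairs exist by Lemma \ref{coloring}, since $R$ is unbounded on $Y$. Fix one, and put
\[\Sigma=\{\sigma\in G/H:\chi\in\sigma H\chi\},\qquad e=\#\Sigma.\]
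The set $\Sigma$ contains the trivial coset. By Proposition \ref{orbit},
\begin{equation}\label{ebound}
\frac{e}{[G:H]}=\frac{\#(H\chi)}{\#(G\chi)}\le6\theta.
\end{equation}

The elements of $\Sigma$ are distinct embeddings of $M$, so they are linearly independent. We may therefore choose $m_0$ and $\omega_1,\dots,\omega_e\in M_{m_0}$ such that
\[\delta=\det(\sigma\omega_i)_{\sigma\in\Sigma,\,1\le i\le e}\ne0.\]
Let $\nu$ be the norm of $\delta$ from $L$ to $k(Y)$. Choose $m_1$ such that $\nu\in M_{m_1}$ and $\nu/\delta\in L_{m_1}$. These choices do not depend on $m$.

Take $J=(s+2)m$ in Lemma \ref{indicator}, and for $\varphi\in M$ define
\[\Lambda(\varphi)=\sum_{\sigma\in G/H}\sigma(\varphi)\sum_{\chi'\in\sigma H\chi}I_{\chi'}.\]
By Lemma \ref{indicator}(2), $\Gal(L/E)$ permutes the terms of the outer sum, so $\Lambda(\varphi)\in E$. By Lemma \ref{indicator}(1), the $k$-linear map $\Delta^{nr+2J}\Lambda$ sends $M_{m+m_0}$ into $E_{m+m_0+\kappa(nr+2J)}$. Set
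\[V=\{\nu\varphi:\varphi\in M_{m-m_1},\ \Lambda(\omega_i\varphi)=0\text{ for }1\le i\le e\}\subseteq M_m.\]
Then
\[\dim V\ge\dim M_{m-m_1}-e\dim E_{m+m_0+\kappa(nr+2J)}.\]
We have $1+2\kappa(s+2)\le2d^2s$ and $D\le d-1$. Hence Lemma \ref{growth}(1), \eqref{ebound} and \eqref{theta} give
\[\limsup_{m\to\infty}\frac{\operatorname{codim}V}{\dim M_m}\le6\theta\cdot d!\,(2d^2s)^{d-1}\le\frac{12\,d!}{d^d\cdot2d^2s}\le\frac{3}{4s}.\]
This proves (1).

If $R$ is bounded, (2) holds for every $V$ by Lemma \ref{growth}(2). If $R$ is large, take the subspace attached to the split and the coloring $\chi=\chi_P$ of Lemma \ref{coloring}, and let $\nu\varphi\in V$. By Lemma \ref{indicator}(3), the inner sum in the definition of $\Lambda$ takes the value $1+O(R^{-J})$ at $P$ when $\sigma\in\Sigma$, and $O(R^{-J})$ otherwise. The equations $\Lambda(\omega_i\varphi)=0$ therefore give
\[\sum_{\sigma\in\Sigma}(\sigma\omega_i)(P)\,(\sigma\varphi)(P)=O(R^{m+m_0-J})\qquad(1\le i\le e).\]
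Cramer's rule, applied to the unknown indexed by the trivial coset, yields $|(\delta\varphi)(P)|\ll R^{m+em_0-J}$. Multiplying by $\nu/\delta$, we obtain
\[|(\nu\varphi)(P)|\ll R^{m+em_0+m_1-J}\le R^{-sm}\]
as soon as $m\ge em_0+m_1$.
\end{proof}

\section{Specializations of $\Phi_n$}\label{proofs}

\subsection{The height inequality}

We use the Subspace Theorem of Schmidt and Schlickewei, together with Vojta's refinement on the exceptional set \cite{Vojta}. See \cite{Levin} for the formulation over varying number fields.

\begin{thm}[Subspace Theorem]\label{subspace}
Let $\mathcal L$ be a finite set of nonzero linear forms in $\ell\ge2$ variables with algebraic coefficients. There is a finite union $\mathcal T$ of hyperplanes in $\mathbb P^{\ell-1}_{\Qbar}$, depending only on $\mathcal L$, with the following property. For every number field $K$ containing the coefficients and every $S$, all points $\mathbf x\in\mathbb P^{\ell-1}(K)\setminus\mathcal T$ satisfy
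\[\sum_{w\in S}n_w\max_{\mathcal B}\sum_{l\in\mathcal B}\log\frac{\|\mathbf x\|_w}{|l(\mathbf x)|_w}\le(\ell+1)h(\mathbf x)+O(1).\]
Here $\mathcal B$ runs over the linearly independent subsets of $\mathcal L$, $\|\mathbf x\|_w=\max_i|x_i|_w$, and $h$ is the absolute logarithmic height. The constant depends on $\mathcal L$, $K$ and $S$.
\end{thm}

The refinement serves only to make $Z_Y$ independent of $K$ and $S$.

\begin{proof}[Proof of Theorem \ref{inequality}]
Choose a number field $k$ over which $Y$ is defined and which is algebraically closed in $N$. We may assume $K\supseteq k$. Indeed, an exceptional polynomial stays exceptional over a larger field, and $h_S$ is unchanged when $S$ is replaced by the set of places above it.

Let $H\subseteq G$ be one of the finitely many subgroups not containing $\calW'$, and let $M=N^H$. Apply Proposition \ref{aux} with $m$ divisible by $d!$. Let $\varphi_1,\dots,\varphi_\ell$ be a basis of $M_m$. For each $V\in\mathcal V$ extend a basis of $V$ to a basis of $M_m$, and regard its elements as linear forms in the $\varphi_i$. Let $\mathcal L$ be the set of all these forms, and let $\mathcal T$ be given by Theorem \ref{subspace}.

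The variety $X=\operatorname{Spec}(\calO_L\cap M)$ is geometrically irreducible, so the $\varphi_i$ are linearly independent on $X_{\Qbar}$. The preimage of $\mathcal T$ under $[\varphi_1:\dots:\varphi_\ell]$ is thus a proper closed subset of $X_{\Qbar}$. Its image under the finite map $X\to Y$ is also proper and closed. Let $Z_Y$ be the union of these images over all $H$, the non-normal locus of $Y$, and the zero set of the discriminant of $\Phi_{n,F}$.

Let $f\in Y(K)\setminus Z_Y$ be exceptional. Choose $P$ over $f$, and let $H$ be given by Lemma \ref{specialization}. Then $\mathbf x=(\varphi_1(P),\dots,\varphi_\ell(P))$ has coordinates in $K$ and lies outside $\mathcal T$. By Lemma \ref{growth}(2),
\[h(\mathbf x)\le m\,h(f)+O(1).\]
Since $M_m$ contains $1$ and every $a_i^{m/i}$, we also have $\|\mathbf x\|_w\gg\|f\|_w^m$.

For $w\in S$, extend $|\cdot|_w$ to $\Qbar$. Take the subspace $V$ given by Proposition \ref{aux}(2), and let $\mathcal B$ be the corresponding basis. At least half of the forms in $\mathcal B$ are $O(\|f\|_w^{-sm})$ at $\mathbf x$, and each of the others is $O(\|\mathbf x\|_w)$. Hence
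\[\sum_{l\in\mathcal B}\log\frac{\|\mathbf x\|_w}{|l(\mathbf x)|_w}\ge\frac\ell2(s+1)m\log\|f\|_w-O(1).\]
Theorem \ref{subspace} now gives
\[\frac\ell2(s+1)m\,h_S(f)\le(\ell+1)m\,h(f)+O(1).\]
Since $2(\ell+1)/\ell\le3$, the theorem follows.
\end{proof}

\subsection{Finiteness theorems}

\begin{proof}[Proof of Theorem \ref{main}]
The hypothesis is \eqref{hyp} with $s=4$. To each closed irreducible $Y\subseteq\calP_{\Qbar}$ we attach a closed subset $Y^*\subseteq Y$, by induction on the dimension. If $Y$ is a point, let $Y^*=\emptyset$. If $Y$ is exceptional of positive dimension, let $Y^*=Y$. Otherwise let $Y^*$ be the union of the sets $Y_i^*$, where the $Y_i$ are the components of $Z_Y$. Every component of $Y^*$ is then exceptional of positive dimension.

We claim that $Y\setminus Y^*$ contains only finitely many exceptional $f\in\calP(\calO_S)$. This is clear in the first two cases. In the third case, induction handles the points of $Z_Y$. An exceptional $f\in\calP(\calO_S)$ in $Y\setminus Z_Y$ satisfies
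\[h(f)=h_S(f)\le\tfrac34h(f)+C,\]
so Northcott's theorem leaves finitely many possibilities.

Take $Z=\calP^*$. It is a proper subset because $\calP$ is not exceptional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Take $k=\Q$ and $Y=\calP$. For each $H$ not containing $\calW'$, fix $m$ and $\mathcal V$ as in Proposition \ref{aux}. Any $s$ members of $\mathcal V$ have nonzero intersection. Choose a nonzero element $\varphi$ in each such intersection, allowing repeated members. This gives finitely many functions. Let $Z'$ be the union of the zero sets of their norms to $\Q(\calP)$ and the zero set of the discriminant of $\Phi_{n,F}$.

Suppose that $\#S\le s$ and that $f\in\calP(\calO_S)\setminus Z'$ is exceptional over $K$. Choose $P$ and $H$ as in Lemma \ref{specialization}. Each $w\in S$ selects a member of $\mathcal V$, and one of our functions $\varphi$ lies in all the selected members. Then $\varphi(P)\in K^*$, and
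\[\log|\varphi(P)|_w\le-sm\log\|f\|_w+O(1)\qquad(w\in S).\]
For $w\notin S$ we have $\|f\|_w=1$, so Lemma \ref{growth}(2) gives
\[\sum_{w\notin S}n_w\log|\varphi(P)|_w\le O(1).\]
All of these constants are independent of $K$ and $S$, and $\sum_{w\in S}n_w\le s$. The product formula therefore bounds $h(f)$ in terms of $d$, $n$ and $s$. Since $[K:\Q]\le2s$, Northcott's theorem completes the proof.
\end{proof}

\subsection{Density results}

\begin{proof}[Proof of Corollary \ref{density}]
Conjugating by a translation defines a surjective morphism from the space $\A^d$ of monic polynomials to $\calP$. It preserves dynatomic Galois groups and takes integer points to $\Z[1/d]$-points. By Theorem \ref{main}, the exceptional polynomials in $\calP(\Z[1/d])$ lie in a proper closed subset. We let $Q$ be a nonzero polynomial vanishing on its preimage. This proves (1), and the final count follows because $Q$ has $O(B^{d-1})$ integer zeros of size at most $B$.

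For (2), the Galois group is transitive on the roots, so its elements have one fixed point on average. The fixed points of an element form a union of cycles of $f$, so their number is either $0$ or at least $n$. Hence at most a fraction $1/n$ of the elements fix a root. The Chebotarev density theorem now gives (2).
\end{proof}

\section{Subgroups of the wreath product}\label{groups}

It remains to prove Proposition \ref{orbit}. The set $G\chi$ is a disjoint union of $\calW'$-orbits of spread colorings. So it suffices to fix a spread coloring $\chi'$ and show that, for a uniformly random $g\in\calW'$,
\begin{equation}\label{probability}
\Pr(g\chi'\in H\chi)\le6\theta.
\end{equation}
Let $\bar H\subseteq S_r$ be the group induced by $H$ on the cycles. We treat four cases. In each one we find a statistic of colorings that takes few values on $H\chi$, and we show that $g\chi'$ rarely has one of these values.

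\subsection{The intransitive case}

Suppose that $\bar H$ preserves a nonempty set $B$ of at most $r/2$ cycles. The number of cycles of each type in $B$ is constant on $H\chi$. For $g\chi'$, these numbers are the ones that $\chi'$ gives to the uniformly random set $g^{-1}B$. Draw the elements of this set one at a time. Once all but the last are known, at most one type for the last can produce the prescribed numbers. The probability in \eqref{probability} is therefore at most $\theta r/(r/2)=2\theta$.

\subsection{The imprimitive case}

Suppose that $\bar H$ preserves a partition of the cycles into blocks of size $b$, where $2\le b\le r/2$. The \emph{content} of a block is the vector counting its cycles of each type. We write $\mathbf e_i$ for the unit vector of type $i$. The multiset of contents of the blocks is constant on $H\chi$. Since $A_r$ is transitive on partitions of this shape, we must bound the probability that a uniformly random partition has a prescribed multiset of contents under $\chi'$.

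Generate the partition as follows. Order the cycles at random and cut the list into consecutive blocks. Then exchange the first cycle $y$ with a cycle $y'$ chosen uniformly outside the first block. The result is still uniform. We condition on the ordering before the exchange and count the successful choices of $y'$.

Let $y$ and $y'$ have types $i$ and $j$, and let their blocks have contents $u+\mathbf e_i$ and $v+\mathbf e_j$. Here $i$ and $u\ne0$ are fixed. In the free abelian group on contents, the exchange alters the multiset by
\[[u+\mathbf e_j]+[v+\mathbf e_i]-[u+\mathbf e_i]-[v+\mathbf e_j].\]
This is zero if $j=i$ or $v=u$. In every other case no cancellation occurs.

If the required change is nonzero, then $u+\mathbf e_j$ is one of its at most two terms with positive coefficient. This leaves at most two types $j$, and so at most $2\theta r$ choices of $y'$.

Suppose that the required change is zero. There are at most $\theta r$ choices with $j=i$. To count those with $v=u$, let $a\ge1$ be the largest coordinate of $u$, attained at type $i_0$. A block containing such a $y'$ has at least $a$ cycles of type $i_0$, so there are at most $\theta r/a$ such blocks. The content $u+\mathbf e_j$ of the block determines $j$, and the block has at most $a+1\le2a$ cycles of type $j$. This gives at most $2\theta r$ further choices.

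Thus at most $3\theta r$ choices of $y'$ succeed, out of at least $r/2$. This proves \eqref{probability}.

\subsection{The primitive case}

Suppose that $\bar H$ is primitive and does not contain $A_r$. By the theorem of Praeger and Saxl \cite{PS}, such a group has order less than $4^r$. So the colorings in $H\chi$ give fewer than $4^r$ assignments of types to cycles. Let $r_j\le\theta r$ be the number of cycles of type $j$ under $\chi'$. The assignment given by $g\chi'$ is uniformly distributed on an $A_r$-orbit of size at least
\[\frac{r!}{2\prod_jr_j!}\ge\frac{(r/e)^r}{2(\theta r)^r}=\frac12(e\theta)^{-r},\]
where $e$ is the base of the natural logarithm. By \eqref{theta}, the probability in \eqref{probability} is at most $2(4e\theta)^r\le6\theta$.

\subsection{The case $\bar H\supseteq A_r$}

We first find a structure preserved by $H$.

\begin{lem}\label{phases}
There are a prime $p\mid n$ and a partition $\Omega=\Omega_0\sqcup\dots\sqcup\Omega_{p-1}$ whose parts are permuted by $H$, such that each part meets each cycle in one orbit of $F^p$.
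\end{lem}
\begin{proof}
Let $T=H\cap(\Z/n\Z)^r$, which is stable under $A_r$. In this proof $\mathbf e_1,\dots,\mathbf e_r$ is the standard basis of $(\Z/n\Z)^r$. The ideal
\[I=\{a\in\Z/n\Z:a(\mathbf e_i-\mathbf e_j)\in T\}\]
does not depend on the pair $i\ne j$. Let $u\in T$. For a suitable $3$-cycle $\sigma$, the vector $u'=u-\sigma u$ has at most three nonzero coordinates, and $u'_i=u_i-u_j$. Let $\sigma'$ be a $3$-cycle on $i$ and two indices not moved by $\sigma$. Then $u'-\sigma'u'=(u_i-u_j)(\mathbf e_i-\mathbf e_{i'})$ for some $i'\ne i$. Hence $u_i-u_j\in I$.

If $I=\Z/n\Z$, then $H$ contains the group $T_0$ of vectors with sum zero. As $\calW/T_0\cong\Z/n\Z\times S_r$ and $A_r$ is perfect, this would force $H\supseteq\calW'$. So there is a prime $p\mid n$ such that all coordinates of any $u\in T$ are congruent modulo $p$.

Let $\bar\Omega$ be the set of orbits of $F^p$ on $\Omega$. It consists of $r$ cycles $\Gamma_1,\dots,\Gamma_r$ of length $p$. Let $U$ be the group of permutations of $\bar\Omega$ generated by $F$ and by the elements of $H$ lying over $A_r$. It is transitive, and by the choice of $p$ the kernel of $U\to A_r$ is $\langle F\rangle$. The stabilizer $U_x$ of a point is therefore isomorphic to $A_{r-1}$. The subgroup of $U_x$ preserving a second cycle is isomorphic to the perfect group $A_{r-2}$, so it acts trivially on that cycle.

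It follows that $U$ has exactly $p$ orbits on ordered pairs of points in different cycles. Each orbit is the union of the graphs of bijections $\psi_{ij}:\Gamma_i\to\Gamma_j$ commuting with $F$, and the other orbits correspond to the families $F^a\psi_{ij}$. Since $A_r$ is $3$-transitive, we have $\psi_{jl}\psi_{ij}=F^b\psi_{il}$ with $b$ independent of the distinct indices $i,j,l$. Replacing $\psi$ by $F^a\psi$ changes $b$ to $a+b$. So exactly one orbit has $b\equiv0\pmod p$.

For this orbit, $\psi_{il}\psi_{ji}\psi_{ij}=\psi_{jl}\psi_{ij}=\psi_{il}$, and hence $\psi_{ji}=\psi_{ij}^{-1}$. Together with the diagonal, it is an equivalence relation with $p$ classes, each meeting every $\Gamma_i$ once. The group $H$ normalizes $U$ and commutes with $F$, so by uniqueness it preserves this relation. The preimages of the classes in $\Omega$ form the required partition.
\end{proof}

The multiset of itineraries of the points of $\Omega_0$ takes at most $p$ values on $H\chi$. Choose $n-1$ cycles that have distinct aperiodic types under $\chi'$. Let $T_1\subset\calW'$ be the group of rotations of these cycles with sum zero. Condition on the coset $gT_1=g_0T_1$, and write $g=g_0u$ with $u$ uniform in $T_1$.

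The multiset for $g\chi'$ is the multiset of $\chi'$-itineraries on $u^{-1}g_0^{-1}\Omega_0$. Only the contributions of the chosen cycles depend on $u$. On each of these cycles, the $p$ orbits of $F^p$ contribute disjoint sets of itineraries, and different chosen cycles contribute different types. The multiset therefore determines $u$ modulo $p$. As $u$ modulo $p$ is uniform among $p^{n-2}$ values, the probability in \eqref{probability} is at most
\[p\cdot p^{2-n}\le2^{3-n}\le6\theta.\]
This completes the proof of Proposition \ref{orbit}.\qed

\end{document}
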